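# Galois covers of degree $p$: realising degeneration data by Zariski gluing

Claude

*Autonomous unpublished manuscript*

**0. Abstract.** Saïdi attached degeneration data to Galois covers of degree $p$ of a semi-stable formal germ in mixed characteristic. He showed that the resulting specialisation map is surjective and Galois equivariant. We give a short proof, in which the function appearing in the Kummer equation serves as an étale coordinate. Local lifts then agree on Zariski open sets, and no patching along boundaries is needed. The same argument gives his theorems for proper curves.

**0. Introduction.** Let $R$ be a complete discrete valuation ring of characteristics $(0,p)$ containing the $p$-th roots of unity, with fraction field $K$ and residue field $k$. Let $\mathcal X$ be the formal germ of an $R$-curve at a smooth point or an ordinary double point, and let $L$ be its geometric function field.

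A class in $H^1_{\text{ét}}(\operatorname{Spec}L,\mu_p)$ is a Galois cover of $\mathcal X$ of degree $p$. Its minimal semi-stable model gives a tree of projective lines in characteristic $p$. Each line carries a torsor under $\mu_p$, $\alpha_p$ or $\mathbb Z/p$ and a different, and each double point has a thickness. These are the *degeneration data* of the cover. They have a split and a non-split version, according to whether the model is required to separate the branch points. Let $\mathrm{Deg}_p$ be the set of isomorphism classes of abstract data of either kind (1.2.3). In part I we prove the main theorem of [Sa] (1.2.7 and 1.3.2 there).

**Theorem (1.4.1).** *For smooth points and double points, and for split and non-split data, the map $\mathrm{Sp}:H^1_{\text{ét}}(\operatorname{Spec}L,\mu_p)\to \mathrm{Deg}_p$ is surjective and $G_K$-equivariant.*

The definitions printed in [Sa] leave out a few conditions without which surjectivity fails for trivial reasons. We state them and prove that they are necessary, so the theorem determines the image of $\mathrm{Sp}$ exactly. The comparison is in 1.2.4.

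The substance of the theorem is surjectivity. The proof in [Sa], like those of the related results in [He], [Bo-We] and [Br-Te], glues covers along boundaries of formal fibres or along annuli. This takes a classification of the covers of a boundary, followed by formal or analytic patching. In [Sa] one also adjusts the Galois actions on the pieces, and recognises the local models by a vanishing cycles formula.

We replace this by one observation. Along a component, the cover has an equation $y^p=1+a^pu$ with $a$ constant and $d\bar u\ne0$. So $u$ is an étale coordinate on a Zariski open set, and there the pair consisting of the curve and $u$ has exactly one lift. Any two local lifts of the data therefore agree on a dense open set of each component they share, together with their covers and Galois actions. They glue by the definition of a formal scheme. The argument (1.3.1) is the same for the three group schemes and needs no induction on the tree.

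It also works in any genus. In part II we deduce the global theorems 2.3.1 and 2.3.2 of [Sa], without the admissibility hypothesis made there.

**Theorem (2.2).** *For a proper semi-stable $R$-curve $X$ the specialisation map is $G_K$-equivariant. Every degeneration datum on $X_{\bar k}$ comes from a cover of some semi-stable lift of $X_{\bar k}$.*

## I. Degeneration data above formal germs and their realisation.

**1.0.** Fix a primitive $p$-th root of unity $\zeta\in R$ and put $\lambda=\zeta-1$. Let $\bar K$ be an algebraic closure of $K$, with valuation ring $\bar R$ and residue field $\bar k$. Its valuation $v$ is normalised once and for all by $v(K^*)=\mathbb Z$. The group $G_K$ acts on $\bar k$ through $G_k=\operatorname{Aut}(\bar k/k)$.

We write $R'$ for the ring of integers of a finite extension of $K$, and $k'$ for its residue field. We enlarge $R'$ as needed, so that the finitely many constants, curves, points and functions under discussion are defined over $R'$ or $k'$. A bar over a function denotes reduction. A double point with complete local ring $R'[[z,z']]/(zz'-c)$ has *thickness* $v(c)$. A cover $y^p=F$ carries the action of $G=\langle\tau\rangle$ given by $\tau y=\zeta y$.

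We use four standard facts. Formal schemes are adic and of finite type over $R'$.

(a) *Étale maps lift uniquely.* Let $\mathfrak S$ be a flat formal $R'$-scheme. An étale map $V\to\mathfrak S_{k'}$ lifts to a map $\mathfrak V\to\mathfrak S$ with $\mathfrak V$ flat over $R'$. The lift is étale and unique up to unique isomorphism [EGA, IV 18.1.2].

(b) The rings of affine formal $R'$-schemes are excellent [Va]. So normalisation in a finite extension is finite, and commutes with passing to formal open sets and to complete local rings.

(c) A flat formal $R'$-scheme whose special fibre is a projective curve is the completion of a projective $R'$-curve. Its finite covers, with their automorphisms, are algebraic [EGA, III 5.1.4, 5.4.5].

(d) In a projective semi-stable $R'$-curve with smooth generic fibre, a component $\mathbb P^1$ of the special fibre meeting the others in one or two points can be contracted. Its image is a smooth point, respectively a double point whose thickness is the sum of the two thicknesses [Li, §§8.3, 10.3].

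**1.1. Torsors of rank $p$.** A *level* is a rational number $\delta$ with $0\le\delta\le v(p)$. For each level fix $a=a_\delta\in\bar R$ with $\delta=(p-1)v(\lambda/a)$. Take $a=1$ for $\delta=v(p)$ and $a=\lambda$ for $\delta=0$. Put
$$P_a(W)=\frac{(1+aW)^p-1}{a^p},\qquad u*b=u+P_a(b)+a^puP_a(b).$$
The polynomial $P_a$ is monic with integral coefficients. It reduces to $W^p-W$ if $\delta=0$ and to $W^p$ otherwise. The substitution $y=1+aw$ turns $y^p=1+a^pu$ into $P_a(w)=u$, and
$$1+a^p(u*b)=(1+a^pu)(1+ab)^p.\tag{1}$$

Let $\kappa$ be the function field of a smooth $\bar k$-curve, or $\bar k((t))$. A *torsor of level $\delta$* over $\kappa$ is an equation $\bar P_a(w)=\bar u$ with $\bar u\in\kappa$, where $d\bar u\neq0$ if $\delta>0$. The representative $\bar u$ is taken modulo $\bar u\mapsto\bar u*\bar b$, for $\bar b\in\kappa$ with $1+\bar a\bar b\ne0$. This is a torsor under $\mu_p$ if $\delta=v(p)$, under $\mathbb Z/p$ if $\delta=0$, and under $\alpha_p$ otherwise. For $\delta=0$ it may be trivial. Even for $\delta=0$ there is a representative with $d\bar u\ne0$, because $d(\bar u*\bar b)=d\bar u-d\bar b$.

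At a closed point $x$ the torsor has a *conductor* $m$ and a *residue* $h\in\mathbb F_p$. If $\delta>0$, they are defined by
$$\omega=\frac{d\bar u}{1+\bar a\bar u},\qquad m=-1-\operatorname{ord}_x\omega,\qquad h=\operatorname{res}_x\omega .$$
If $\delta=0$, then $h=0$ and $m\geq 0$ is the least pole order at $x$ of a representative. Note that $h\ne0$ forces $a=1$ and $m=0$, while $m=h=0$ forces $a=\lambda$.

**1.1.1. Lemma.** *The conductor is zero or prime to $p$. There are a representative $\bar u$, a parameter $\bar z$ at $x$, and a function $\bar\varepsilon$ with $\bar\varepsilon(x)=1$, such that*
$$\bar u=\bar z^{-m}\bar\varepsilon\ \text{ if }h=0,\qquad 1+\bar u=\bar z^{h}\bar\varepsilon\ \text{ if }h\neq0 .$$
*In the exponent, $h$ is any prescribed integer lifting the residue.*

**Proof.** If $a=1$, then $\operatorname{ord}_x(1+\bar u)\equiv h \pmod p$, and we may multiply $1+\bar u$ by any nonzero $p$-th power. This settles the case $h\ne0$. When $a=1$ and $h=0$, it lets us assume $\bar u(x)=0$.

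Now let $h=0$. If the leading term of $\bar u$ is $c\bar z^{pn}$, then $\bar b=-c^{1/p}\bar z^n$ raises the order of $\bar u$. For $\delta=0$ we do this only when $n<0$. For $\delta>0$ the process stops because $\operatorname{ord}_x\bar u\le1+\operatorname{ord}_x\omega$.

There are two outcomes. Either $\operatorname{ord}_x\bar u=-m$ is prime to $p$, and we rescale $\bar z$ to make the leading coefficient $1$. Or $\delta=0$ and $\bar u$ is regular at $x$, and we add a constant to get $\bar u(x)=1$. ∎

**1.2. The data attached to a cover.** Let $\mathcal X=\operatorname{Spec}A$, where $A=R[[T]]$, or $A=R[[S,T]]/(ST-c)$ with thickness $e=v(c)$. One may also allow germs that take this form only over some $R'$; the only change is that $G_k$ may then exchange the two branches. Put $L=\operatorname{Frac}(A\otimes_R\bar R)$, so that $H^1_{\text{ét}}(\operatorname{Spec}L,\mu_p)=L^*/L^{*p}$.

A *model* of a class $F$ is a semi-stable blow-up $\tilde{\mathcal X}$ of $\mathcal X\otimes R'$, centred at the closed point, with two properties. Its normalisation $\tilde{\mathcal Y}$ in $y^p=F$ is semi-stable, and the ramification points of the generic fibre specialise to smooth points of $\tilde{\mathcal Y}$. The model is *split* if they specialise to distinct points.

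By the semi-stable reduction theorem there is a unique minimal model, called non-split, and a unique minimal split model. Both are compatible with enlarging $R'$. (See [De-Mu], with [Sa-2, 2.3] for germs and the appendix of [Ra] for quotients.) Their existence is presupposed by the statement of the theorem. It plays no part in the construction of covers below.

The geometric special fibre of a model is a tree. Its components are projective lines, together with one formal branch $\operatorname{Spec}\bar k[[t]]$ for each branch of $\mathcal X$. We call these formal branches the *ends*.

A *decoration* of a semi-stable curve, with or without ends, consists of:

- for each component, a level and a torsor of that level over its function field;
- for each double point $x$, a thickness $e_x\in\mathbb Q_{>0}$.

A smooth point is *marked* if $m>0$ or $h\ne0$ there.

**1.2.1.** A model decorates its special fibre as follows. Let $\mathcal O$ be the local ring at the generic point of a component. The special fibre of $\tilde{\mathcal Y}$ is reduced, so the valuations above $\mathcal O$ have the same value group as $R'$. We may therefore take $F\in\mathcal O^*$. Choose it in its class so that $s=\min(v(F-1),pv(\lambda))$ is maximal.

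If $s=pv(\lambda)$, write $F=1+\lambda^pu$. Otherwise the identity $F-1=\prod_i(y-\zeta^i)$ gives $s=pv(y-1)$, and we write $F=1+a^pu$ with $a\in R'$ and $pv(a)=s$. In this case $\bar u$ is not a $p$-th power, since (1) would then increase $s$. So $\bar w^p=\bar u$ is the residue extension. It remains a field when the constants are extended to $\bar k$, by semi-stability, and hence $d\bar u\ne0$. After enlarging $R'$ and rescaling $u$, we may take $a=a_\delta$.

In both cases the normalisation of $\mathcal O$ is given by $P_a(w)=u$, and its different has valuation $v(P_a'(w))=\delta$. If $(1+a^pu)g^p=1+a^pu'$, the factorisation of $g^p-1$ shows that $g=1+ab$ with $b\in\mathcal O$. Then $u'=u*b$. So the level and the torsor are well defined. The same argument shows that they can be computed in the completion of $\mathcal O$.

**1.2.2. Proposition.** *The decoration given by a model satisfies the following conditions.*

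**Deg.1.** *If the two branches at a double point $x$ have invariants $(\delta,m,h)$ and $(\delta',m',h')$, then*
$$m+m'=0,\qquad h+h'=0,\qquad \delta'-\delta=(p-1)\,m\,e_x/p .$$

**Deg.2.** *At a smooth point, $m\ge-1$. In the split case also $m\le0$.*

*Moreover, exactly $m+1$ branch points specialise to a marked point, and none to any other point.*

**Proof.** Let $q\in\tilde{\mathcal Y}$ lie above a closed point $x$. If $\tau q\ne q$, the cover is étale above $x$. Then $\delta=m=h=0$ on each branch, and there is nothing to prove. So let $\tau q=q$. The complete local ring $B$ at $q$ is $R'[[\xi]]$ or $R'[[\xi,\xi']]/(\xi\xi'-\rho)$. The ramification points specialising to $q$ are the zeros of $\tau\xi-\xi$.

If $q$ is a double point, this function has no zeros on the generic fibre. By Weierstrass preparation it is a constant times a power of $\xi$ times a unit. In particular $\tau$ preserves the branches, since otherwise $\tau\xi-\xi$ would have order $1$ on both. The norms $z,z'$ of $\xi,\xi'$ satisfy $zz'=\rho^p$. The ring $B$ is finite of degree $p$ over the normal ring $R'[[z,z']]/(zz'-\rho^p)$, which is therefore $B^G$. So $x$ is a double point and $e_x=pv(\rho)$. In the same way, $x$ is smooth if $q$ is.

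Put $\phi=\tau\xi/\xi-1$. We claim that, along the branch with parameter $\xi$,
$$v(\phi)=v(\lambda/a),\qquad \operatorname{ord}_q\overline{a\phi/\lambda}=m,\qquad \overline{a\phi/\lambda}\,(q)=1/h\ \text{ if }m=0.\tag{2}$$
For $\delta=0$ we have $m>0$, and this is the usual formula for the ramification break of an Artin–Schreier extension. For $\delta>0$ we have $v(\phi)>0$, and Taylor's formula gives
$$\frac\lambda a(1+aw)=\tau w-w\equiv\phi\,\xi\,\frac{dw}{d\xi}\pmod{\phi^2}.$$
The $p$-th power map is an isomorphism $\bar k((\xi))\to\bar k((z))$, and it carries $d\bar w/(1+\bar a\bar w)$ to $\omega$. So the former form is nonzero, with order $-m-1$ and residue $h$. This proves (2).

If $q$ is smooth, (2) says that $(a/\lambda)(\tau\xi-\xi)\in R'[[\xi]]$ has Weierstrass degree $m+1$. Its zeros are simple, because $\tau$ has finite order and $K$ has characteristic $0$. This gives Deg.2 and the count of branch points.

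If $q$ is a double point, then $\phi=c\,\xi^m\cdot\text{unit}=c\rho^m\xi'^{-m}\cdot\text{unit}$ for a constant $c$. Also $\tau\xi'/\xi'-1=-\phi/(1+\phi)$, and $1+\phi$ is a unit. Applying (2) to both branches gives Deg.1. ∎

Two more conditions are immediate. A model is minimal exactly when no exceptional component of $\tilde{\mathcal Y}$ can be contracted without violating its defining properties. This reads as follows.

**Deg.3.** *Let $D$ be the normalisation of a line of the tree in its torsor. Each rational component of $D$ has at least three points lying above double or marked points. In the non-split case at least two of them lie above double points.*

Finally, thicknesses add under contraction.

**Deg.4.** *If there are two ends, the thicknesses along the path joining them add up to $e$.*

**1.2.3. Definition.** A split or non-split *degeneration datum* for $\mathcal X$ is a decorated tree of projective lines over $\bar k$, with one end for each branch of $\mathcal X$, that satisfies Deg.1–Deg.4. There may be no lines. Of the decoration on an end we retain only $(\delta,m,h)$.

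An isomorphism is an isomorphism of trees respecting the ends and the decorations. An $\alpha_p$-torsor is taken up to $\operatorname{Aut}(\alpha_p)=\bar k^*$, since $a$ is then canonical only up to a unit. We write $\mathrm{Deg}_p$ for the set of isomorphism classes.

The group $G_k$ acts on $\mathrm{Deg}_p$ by conjugating the curve together with its torsors. The minimal model defines the map $\mathrm{Sp}:L^*/L^{*p}\to\mathrm{Deg}_p$.

**1.2.4. Remark.** We compare this with Definitions 1.2.2 and 1.3.1 of [Sa].

(i) There the torsors are given on the complement of the double and marked points, with smooth total space. Such a torsor is determined by its generic fibre, and smoothness is the inequality $m\geq-1$ of Deg.2.

(ii) The genus identity of [Sa] amounts to saying that the number of branch points is $r=\sum(m_x+1)$, summed over the marked points. To see this, form $-2+\sum(m_x+1)$ on each line, the sum being over its double and marked points. A line with $\delta>0$ contributes $0$, because $\deg\omega=-2$. By Deg.1 the total is $r-m-1$ for one end of conductor $m$, and $r-m_1-m_2$ for two ends.

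(iii) We also record the levels of the ends and the thicknesses at which they are attached. Forgetting these gives the data of [Sa], so our statement is slightly finer.

(iv) The printed definitions do not impose Deg.3 or Deg.4. They also take for granted that $\delta$ determines the group, that boundary types are types of torsors, and that $(m,h)\neq(0,0)$ at a marked point. We have seen that every cover satisfies all of this, so data violating it cannot lie in the image of $\mathrm{Sp}$. If Deg.3 and Deg.4 are dropped, the proof below still realises the datum, on a possibly non-minimal model of a germ of the appropriate thickness.

(v) The sign in Deg.1 is the one forced by the convention for conductors in [Sa-1]; it agrees with [He]. We require the ramification points to specialise to smooth points upstairs. This matters only for $p=2$, where it is needed for the relation $r_{i,j}=m_{i,j}+1$ of [Sa].

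**1.3. Lifting a decorated curve.** The following statement contains all the realisation results.

**1.3.1. Theorem.** *Let $C$ be a connected projective semi-stable $\bar k$-curve with smooth components, with a decoration satisfying Deg.1. Then there is a projective semi-stable $R'$-curve $X$ with smooth generic fibre and geometric special fibre $C$, and a normal $G$-cover $Y\to X$ inducing the decoration.*

*Above a double point, $Y$ is semi-stable and no ramification point of the generic fibre specialises. Above a smooth point with $m\ge-1$, $Y$ is smooth.*

**Proof.** *Step 1: the generic part.* On each component $C_i$ choose a representative $\bar u_i$ with $d\bar u_i\ne0$, and let $a_i$ be the constant of its level. Choose a dense affine open set $U_i\subset C_i$, avoiding the double points, on which $\bar u_i:U_i\to\mathbb A^1$ is étale and $1+\bar a_i\bar u_i$ is invertible. By (a), this map lifts to an étale map
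$$u_i:\mathfrak U_i\to\operatorname{Spf}R'\{u\}.$$
The cover $P_{a_i}(w)=u_i$ of $\mathfrak U_i$ is étale over $\operatorname{Spf}R'\{w\}$, hence smooth. It is therefore the normalisation of $\mathfrak U_i$ in $y^p=1+a_i^pu_i$. Put $U=\coprod U_i$ and $\mathfrak U=\coprod\mathfrak U_i$.

*Step 2: a chart at each of the finitely many points $x\notin U$.* Let $V$ be a small connected affine neighbourhood of $x$ with $V-\{x\}\subset U$. Let $a,m,h$ belong to a branch at $x$. If $x$ is a double point, choose a branch with $m\ge0$, and let $a'$ belong to the other.

If $x$ is smooth, take $\bar z$ and $\bar\varepsilon$ from 1.1.1. After shrinking $V$, the map $\bar z:V\to\mathbb A^1$ is étale and vanishes only at $x$. Lift it to $\mathfrak V\to\operatorname{Spf}R'\{z\}$.

If $x$ is a double point, apply 1.1.1 to both branches, with invariants $(m,h)$ and $(-m,-h)$. Extend each of the parameters $\bar z,\bar z'$ by zero on the other branch. The two functions $\bar\varepsilon$ take the value $1$ at $x$, so they form one function on $V$. By Deg.1 we can choose $\rho$ with
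$$v(\rho)=e_x/p,\qquad a=a'\rho^m .$$
The map $(\bar z,\bar z'):V\to\{zz'=0\}$ induces an isomorphism of complete local rings at $x$. After shrinking $V$, it is étale and only $x$ maps to the origin. Lift it to
$$\mathfrak V\to\operatorname{Spf}R'\{z,z'\}/(zz'-\rho^p).$$

In either case, lift $\bar\varepsilon$ to a function $\varepsilon$ on $\mathfrak V$. Take the normalisation of $\mathfrak V$ in $y^p=F$, where
$$F=1+a^pz^{-m}\varepsilon\ \text{ if }h=0,\qquad F=z^h\varepsilon\ \text{ if }h\neq0.\tag{3}$$
At a double point the same function can be written
$$F=1+a'^pz'^{m}\varepsilon,\qquad\text{respectively}\qquad F=(\rho^h)^p\,z'^{-h}\varepsilon.\tag{4}$$

*Step 3: gluing.* Let $W\subset U_i$ be a component of $V-\{x\}$, and let $\mathfrak W\subset\mathfrak V$ be the corresponding formal open set. By (3) and (4), the cover of $\mathfrak W$ has an equation $y^p=1+a_i^pu$, where $\bar u$ represents the given torsor on $C_i$. So $\bar u_i=\bar u*\bar b$ for a rational function $\bar b$. Remove finitely many points from $W$, and hence from $V$, so that $\bar b$ is regular and $1+\bar a_i\bar b$ is invertible on $W$. Lift $\bar b$ to a function $b$ on $\mathfrak W$.

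Now $(\mathfrak W,u*b)$ and $(\mathfrak U_i|_W,u_i)$ are two lifts of the same étale map $\bar u_i:W\to\mathbb A^1$. By (a), there is an isomorphism $\mathfrak W\simeq\mathfrak U_i|_W$, reducing to the identity, under which $u*b=u_i$. By (1),
$$1+a_i^pu_i=(1+a_i^pu)(1+a_ib)^p .$$
Multiplying $y$ by $1+a_ib$ therefore identifies the two covers, compatibly with $G$.

Glue each $\mathfrak V$ to $\mathfrak U$ by these isomorphisms. Two different charts meet only inside $U$. We identify them there through $\mathfrak U$, so the cocycle condition holds automatically. We obtain a flat formal lift of $C$ and, by (b), a finite normal $G$-cover of it. By (c) these are algebraic; call them $Y\to X$. The charts show that $X$ is semi-stable, with smooth generic fibre and the prescribed thicknesses. The levels and torsors are the prescribed ones by Step 1.

*Step 4: the cover above $x\notin U$.* At a double point, (4) shows that $F$ is invertible on the generic fibre of $\hat{\mathcal O}_{X,x}$. So there is no ramification there.

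If $m=h=0$, the cover is $P_\lambda(w)=\varepsilon$, which is étale. Otherwise the exponent of $z$ in (3) is prime to $p$. In $\hat{\mathcal O}_{X,x}$ we can then multiply $z$ by a root of $\varepsilon^{\pm1}$, and $z'$ by its inverse, so as to make $\varepsilon=1$.

If $m=-1$, then $x$ is smooth and the cover is $P_a(w)=z$, with ring $R'[[w]]$.

There remain the cases $h\ne0$ and $m>0$. Let $B=R'[[\xi]]$ if $x$ is smooth, and $B=R'[[\xi,\xi']]/(\xi\xi'-\rho)$ otherwise. Put $E=\xi^{pm}P_a(\xi^{-m})$, which lies in $1+\xi R'[\xi]$ when $m>0$. Map $\hat{\mathcal O}_{X,x}$ to $B$ and solve the equation of the cover as follows, omitting $z'$ if $x$ is smooth:
$$\begin{aligned}
h\ne0:&\qquad z=\xi^p, && z'=\xi'^p, && y=\xi^h;\\
m>0:&\qquad z=\xi^pE^{-1/m}, && z'=\xi'^pE^{1/m}, && w=\xi^{-m}.
\end{aligned}$$
Indeed $zz'=\rho^p$ in both lines, and $P_a(w)=z^{-m}$ in the second.

The ring $B$ is normal. It is finite of degree $p$ over $\hat{\mathcal O}_{X,x}$, since $\bar z$ and $\bar z'$ have order $p$ on their branches. The reduction of $y$, respectively $w$, has order prime to $p$ in $\xi$, so this element generates the extension of fraction fields. Hence $B$ is the complete local ring of $Y$ above $x$. ∎

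**1.4.** We now return to the germ $\mathcal X$.

**1.4.1. Theorem.** *The map $\mathrm{Sp}:H^1_{\text{ét}}(\operatorname{Spec}L,\mu_p)\to\mathrm{Deg}_p$ is surjective and $G_K$-equivariant, in the split and in the non-split case.*

**Proof.** Take a datum. Replace each end by a projective line of the same level, its closed point becoming $t=0$. Give this line the torsor $\bar u=t^{-m}$ if $h=0$, and $1+\bar u=t^h$ otherwise. At $t=0$ it has the invariants of the end. So Deg.1 holds, and 1.3.1 gives a cover $Y\to X$.

Use (d) to contract the lines of the original tree. First contract leaves, and then, if there are two ends, the remaining path between them. The image of the tree is a smooth point, or a double point whose thickness is $e$ by Deg.4. (If there are no lines, take the point $t=0$.) The complete local ring at this point is thus isomorphic to $A\otimes R'$, and we choose the isomorphism so that the branches match the ends.

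Pull $Y\to X$ back to this ring. The complete local rings at the closed points of the tree do not change. So, by 1.3.1 and Deg.2, we get a class in $L^*/L^{*p}$ and a model of it with the given decoration. In the split case, the count in 1.2.2 shows that the model is split. By Deg.3 it is minimal. This proves surjectivity.

Now let $\sigma\in G_K$, with image $\bar\sigma\in G_k$. Conjugation by $\sigma$ takes the minimal model of $F$ to the minimal model of $F^\sigma$. It preserves thicknesses and conjugates the special fibre by $\bar\sigma$. It takes an equation $y^p=1+a^pu$ along a component to
$$y^p=1+a^p\,(\sigma a/a)^p\,u^\sigma .$$
The constant $\sigma a/a$ is a unit, so the level is unchanged. This constant equals $1$ for $\mu_p$ and for $\mathbb Z/p$, since $1,\lambda\in K$. For $\alpha_p$ it changes the torsor by an automorphism of the group. Hence $\mathrm{Sp}(F^\sigma)=\mathrm{Sp}(F)^{\bar\sigma}$. ∎

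**1.4.2. Remark.** Several ingredients are taken from earlier work.

- The polynomial $P_a$ comes from [Oo-Se-Su], and 1.2.1 is classical (see [Gr-Ma], [He], [Sa-1]).
- The computation with $\tau\xi/\xi-1$ in 1.2.2 follows Green–Matignon [Gr-Ma] and Henrio [He]. Henrio proved the first realisation theorem, for covers that are themselves discs or annuli.
- The equations (3) with $\varepsilon=1$ are the usual local models. Adding a line at the boundary and then contracting is done in [Sa].
- The base curve is constructed together with the cover in [He], [Sa] and [Br-Te]. The last of these also treats non-Galois covers.

Related lifting results are due to Maugeais [Ma], in equal characteristic, and to Andreatta–Gasbarri [An-Ga], for torsors over smooth curves. The contribution of this paper is the Zariski gluing in Steps 1–3 of 1.3.1, which we have not seen used for this problem.

## II. Degeneration data above proper curves.

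**2.1.** Let $X$ be a proper semi-stable $R$-curve with smooth, geometrically connected generic fibre. Let $L$ now be the function field of $X_{\bar K}$. Models of a class in $L^*/L^{*p}$ are defined as in 1.2, with blow-ups centred at finitely many closed points of the special fibre.

A *degeneration datum on $X_{\bar k}$* is a decorated curve $C$, obtained from $X_{\bar k}$ by inserting trees of lines at finitely many smooth or double points. It must satisfy Deg.1 and Deg.2, and the inserted lines must satisfy Deg.3. Thus it consists of torsors on the components of $X_{\bar k}$ and matching local data at finitely many points, as in [Sa, 2.2.1], with all levels and thicknesses recorded. Isomorphisms are taken over $X_{\bar k}$, and we write $\mathrm{Deg}_p(X_k)$ for the resulting $G_k$-set.

The arguments of 1.2.1 and 1.2.2 are local. So these conditions are necessary, and minimal models define a map $\mathrm{Sp}:H^1_{\text{ét}}(\operatorname{Spec}L,\mu_p)\to\mathrm{Deg}_p(X_k)$.

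**2.2. Theorem.** *This map is $G_K$-equivariant. Every element of $\mathrm{Deg}_p(X_k)$ is the datum of a $G$-cover of some proper semi-stable $R'$-curve with smooth generic fibre and geometric special fibre $X_{\bar k}$. The generic fibre of this cover has $\sum(m_x+1)$ branch points, the sum being over the marked points.*

**Proof.** Equivariance is proved exactly as in 1.4.1.

Let $C$ be a datum. If both branches at a double point lie on the same component, then $m=0$ by Deg.1. Insert a line of the same level there, and give each of the two new double points half the thickness. Give the line the trivial torsor if $h=0$. Otherwise give it the torsor $1+\bar u=t^h$, and attach it at $0$ and $\infty$ so that the residues cancel.

All components are now smooth and Deg.1 still holds. Apply 1.3.1, contract all inserted lines by (d), and normalise the contracted curve in the cover. Its geometric special fibre is $X_{\bar k}$.

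Contracting only the auxiliary lines just introduced gives a model with special fibre $C$. Indeed, the components above those lines are rational, with two double points and no ramification point, so (d) applies to them as well. This model is minimal by Deg.3. The count of branch points is 1.2.2. ∎
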